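\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Self-complementary plane partitions by linkage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuperberg and Stembridge proved that complementation of plane partitions in a
box is linearly conjugate to the sign $(-1)^{|T|}$; equivalently, the signed
count of all plane partitions is the number of self-complementary ones. We show
that this is the Calabi--Yau case of an identity with three free parameters, in
which a plane partition carries its $K$-theoretic Donaldson--Thomas vertex
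weight, cut off to the box. We also extend the unweighted theorem to admissible
partitions in a rectangle, a family that includes boxed plane partitions. The
proof realizes complementation as linkage of finite subschemes of the plane.
\end{abstract}

\maketitle

Stanley \cite{Stanley} enumerated the plane partitions in an $a\times b\times c$
box that are fixed by complementation $\kappa$. Stembridge \cite{St:hidden}
noticed that the answer is $\sum_T(-1)^{|T|}$, summed over all plane partitions
in the box. Kuperberg \cite[Theorem 3.1]{Kuperberg} and Stembridge
\cite{St:minuscule} explained this $q=-1$ phenomenon with Proctor's minuscule
method \cite{Proctor}: plane partitions index a basis of a representation of
$\SL(a+b)$, in which $\kappa$ and the sign come from conjugate group elements.

Their theorem has since been extended to tableaux of any shape
\cite{St:canonical} and to other roots of unity \cite{Rhoades,Hopkins}, and it
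has a homological version \cite{HSS}. In these results a plane partition is
weighted by a product of contributions from its individual cubes. We will prove
that the theorem persists for weights in which the cubes interact in pairs. Our
main result, Theorem~\ref{th:main}, is the identity
\begin{equation}\label{e:main}
\sum_T(-1)^{|T|}\,W(T)=\sum_{T=\kappa(T)}W_\kappa(T)
\end{equation}
for every box. Here $W(T)$ and $W_\kappa(T)$ are explicit products in three
independent variables $q_1,q_2,q_3$, one for each axis. The first is the vertex
weight of Donaldson--Thomas theory \cite{MNOP,NO}, with a factor for each wall
of the box. The second is the same product twisted by $\kappa$. Both equal $1$
when $q_1q_2q_3=1$, and then \eqref{e:main} is the Kuperberg--Stembridge
theorem, which our proof does not use.

The idea is to regard an $A\times B$ rectangle as the scheme $x_1^A=x_2^B=0$ and
to deform it to $AB$ distinct points. Partitions then become subsets of these
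points, and $\GL(2)$ acts on the span of the subsets. A dimension estimate shows
that the action survives when the points collide, and this gives
\eqref{e:main} for boxes of height one. Boxes of greater height appear as
residues of that case. Other residues give a second extension of the
Kuperberg--Stembridge theorem, with no weights at all. Table~\ref{credit}
compares these results with the earlier ones.

\begin{table}[ht]
\begin{tabular}{|l|l|l|}\hline
Objects & Weights & Treated in\\ \hline
Plane partitions in a box & Monomial & \cite{Kuperberg,St:minuscule}\\
Plane partitions over minuscule posets & Monomial & \cite{St:minuscule}\\
Tableaux, under evacuation & Monomial & \cite{St:canonical}\\
Admissible partitions in a rectangle & None & Theorem~\ref{th:adm}\\
Plane partitions in a box & Vertex weights & Theorem~\ref{th:main}\\ \hline
\end{tabular}
\medskip
\caption{\label{credit}Forms of the $q=-1$ phenomenon}
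\end{table}

Several of our tools are borrowed. Linkage of subschemes is due to Peskine and
Szpiro \cite{PS}. We construct a group action from correspondences in the manner
of Springer, Ginzburg, and Nakajima \cite{CG,Nakajima}. Admissible partitions
were studied by Feigin, Jimbo, Miwa, and Mukhin \cite{FJMM}, and their relation
to interlacing tuples of partitions at resonant parameters appears in
\cite{FFJMM}. We know of no earlier appearance of \eqref{e:main}.

\section{Conventions}

A plane partition $T$ in an $a\times b\times c$ box is an order ideal in the set
of integer triples $(i,j,l)$ with $0\le i<a$, $0\le j<b$, $0\le l<c$. Its
complement $\kappa(T)$ consists of the triples for which
$(a-1-i,b-1-j,c-1-l)\notin T$. A partition in a rectangle is the case $c=1$.

A \emph{character} is a Laurent polynomial $V=\sum n_w w$ in $q_1,q_2,q_3$ with
integer coefficients, where $w$ runs over monomials. Its rank is
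$\rk V=\sum n_w$. We obtain $V^*$ by inverting the variables and $V^{(2)}$ by
squaring them, and we set
$$S^2V=\tfrac12(V^2+V^{(2)}),\qquad \Lambda^2V=\tfrac12(V^2-V^{(2)}).$$
Inequalities between characters are coefficientwise. The notation
$\prod_{w\in V}f(w)$ means $\prod f(w)^{n_w}$. We fix square roots of the $q_i$,
and if $V$ has no constant term we put
$$[V]=\prod_{w\in V}(w^{1/2}-w^{-1/2}),\qquad
\{V\}=\prod_{w\in V}(w^{1/2}+w^{-1/2}).$$
Suppose that $u$ is a monomial, that neither $1$ nor $u$ occurs in $V_+$ or
$V_-$, and that $\rk V_++\rk V_-=0$. Then comparing factors one at a time gives
\begin{equation}\label{e:convert}
\frac{(-1)^{\rk V_-}}{[V_+-uV_+^*]\,\{V_--uV_-^*\}}
=\prod_{w\in V_+}\frac{1-w/u}{1-w}\prod_{w\in V_-}\frac{1+w/u}{1+w}.
\end{equation}

For a given box, let
$$Q=q_1q_2q_3,\qquad P=(1-q_1)(1-q_2)(1-q_3),\qquad \mu=q_1^aq_2^bq_3^c.$$
Let $K=K_T$ be the sum of $q_1^iq_2^jq_3^l$ over $(i,j,l)\in T$, and let $F$ be
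the same sum over the whole box. The \emph{corner character} of $T$ is
$$C_T=1-q_1^a-q_2^b-q_3^c-PK_T.$$
If $h_{il}$ is the number of $j$ with $(i,j,l)\in T$, then summing geometric
series gives
\begin{equation}\label{e:corner}
C_T=(1-q_1)(1-q_3)\sum_{i,l}q_1^iq_2^{h_{il}}q_3^l-q_2^b-q_1^aq_3^c.
\end{equation}
Define
\begin{equation}\label{e:theta}
\Theta_T=\frac QP\,(C_TC_T^*-C_\emptyset C_\emptyset^*),\qquad
\Theta^-_T=\frac QP\Bigl(\frac{S^2C_T}{\mu}-1\Bigr),\qquad
\Theta_T^+=\Theta_T-\Theta_T^-.
\end{equation}
We use the last two only when $T=\kappa(T)$. All three are characters, because
they expand as
\begin{align*}
\Theta_T&=C_\emptyset K^*-QC_\emptyset^*K-PKK^*,\\
\Theta_T^-&=\frac Q\mu\Bigl(F-C_\emptyset K
  +\tfrac12\bigl(PK^2-(1+q_1)(1+q_2)(1+q_3)K^{(2)}\bigr)\Bigr).
\end{align*}
We will see that they have no constant term. The weights in \eqref{e:main} are
$$W(T)=\frac1{[\Theta_T]},\qquad
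W_\kappa(T)=\frac{(-1)^{|T|}}{[\Theta_T^+]\,\{\Theta_T^-\}}.$$

These definitions treat the three axes alike. If $C_\emptyset$ is replaced by
$1$ in the expansion of $\Theta_T$, the result is the dual of the vertex
character of \cite{MNOP}, and $W(T)$ becomes the symmetrized vertex weight of
\cite{NO}. The other three terms of $C_\emptyset$ account for the walls.

For example, take the $1\times1\times2m$ box and put $q=q_3$ and $s=1/q_1q_2$.
After a common factor is removed, \eqref{e:main} is the terminating $q$-Kummer
sum
$$\sum_{j=0}^{2m}(-1)^j\frac{(s;q)_j(s;q)_{2m-j}}{(q;q)_j(q;q)_{2m-j}}
=\frac{(s^2;q^2)_m}{(q^2;q^2)_m},$$
where $(s;q)_j=(1-s)(1-sq)\cdots(1-sq^{j-1})$.

\section{Linked subschemes of the plane}

Let $\cO=\C[x_1,x_2]$, and let $\Hilb^n$ be the Hilbert scheme of subschemes of
$\C^2$ of length $n$. It is smooth and irreducible of dimension $2n$
\cite{Fogarty}. For $n\ge1$, the subschemes supported at a given point form a
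set of dimension $n-1$ \cite{Briancon}.

Fix $n$. Let $Y\subset\Hilb^n$ be the open set of local complete intersections,
and let $U\subset Y$ be the dense open set of reduced subschemes. Let $X_j$ be
the scheme of pairs $Z\subset M$ with $M\in Y$ and $Z$ of length $j$. Let $X$ be
the disjoint union of $X_0,\ldots,X_n$. The projection $\pi:X\to Y$ is
projective, and it is equivariant for the torus $(\C^*)^2$.

The algebra $\cO_M$ is Gorenstein. Thus, locally on $Y$, it has a linear
functional $\ell$ for which the form $\ell(fg)$ is nondegenerate, and the
annihilator of an ideal is its orthogonal complement. Taking annihilators
therefore defines an involution $\kappa$ of $X$ over $Y$, which exchanges $X_j$
and $X_{n-j}$. This involution is \emph{linkage}.

\begin{theorem}\label{th:action}
For all $i$ and $m$, the group $\GL(2)$ acts $\cO_Y$-linearly on the sheaf
$R^i\pi_*\Omega_X^m$, and the action commutes with the torus. The matrix
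$\left(\begin{smallmatrix}1&0\\0&z\end{smallmatrix}\right)$ acts by $z^j$ on the
summand that comes from $X_j$, and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ acts by linkage. In
particular, linkage is conjugate to $(-1)^j$.
\end{theorem}

The proof needs two lemmas.

\begin{lemma}\label{l:smooth}
The projection $X_j\to\Hilb^j$ is smooth of relative dimension $2(n-j)$, so $X$
is smooth of pure dimension $2n$. Its tangent space at $(Z,M)$ is the kernel of a
surjection
$$\Hom(I_Z,\cO_Z)\oplus\Hom(I_M,\cO_M)\longrightarrow\Hom(I_M,\cO_Z).$$
\end{lemma}

\begin{proof}
Let $R'\to R$ be a surjection of local Artin rings. Suppose that we have flat
families $Z_R\subset M_R$ and a flat lift $Z_{R'}$ of $Z_R$. Near each point of
its support, $M_R$ is cut out by two equations. They lie in the ideal of $Z_R$,
so they lift to the ideal of $Z_{R'}$. Any lift of a regular sequence defines a
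flat family, and we obtain a lift $M_{R'}\supset Z_{R'}$. This proves
smoothness.

A tangent vector to $X_j$ is a pair of first-order deformations of $Z$ and $M$
that induce the same map $I_M\to\cO_Z$. Since $I_M/I_M^2$ is free of rank $2$
over $\cO_M$, the space $\Hom(I_M,\cO_Z)$ has dimension $2j$ and is a quotient of
$\Hom(I_M,\cO_M)$. The kernel therefore has dimension $2j+2n-2j$.
\end{proof}

\begin{lemma}\label{l:small}
The part of $X\times_YX$ that lies over $Y\setminus U$ has dimension less than
$2n$.
\end{lemma}

\begin{proof}
A point of the fiber product is a triple $(Z,Z',M)$. Let $Z\cup Z'$ be the
subscheme with ideal $I_Z\cap I_{Z'}$. A given $M$ has only finitely many reduced
subschemes, and $\dim(Y\setminus U)<2n$. Hence it suffices to consider triples
for which $Z\cup Z'$ is not reduced, say of length $e$. For fixed $(Z,Z')$, the
possible $M$ form a fiber of $X_e\to\Hilb^e$, which has dimension at most
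$2(n-e)$. We must show that the pairs $(Z,Z')$ depend on fewer than $2e$
parameters.

Consider a point of the support at which $Z$, $Z'$, and $Z\cup Z'$ have lengths
$f$, $f'$, and $d$. The position of the point contributes two parameters, and if
$d=1$ there are no others. Suppose that $d\ge2$. If $f=f'=d$, then $Z$ and $Z'$
agree at the point, and there are at most $2+(d-1)<2d$ parameters. Otherwise one
of $f,f'$ is less than $d$, and there are at most $2+(d-1)+(d-2)<2d$. The
numbers $d$ add up to $e$, and at least one of them exceeds $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:action}]
We invoke the action of correspondences on Hodge cohomology, as constructed by
Chatzistamatiou and R\"ulling \cite[\S3]{CR}. If $X$ is smooth of pure dimension
$d$ and $\pi:X\to Y$ is proper, then the Chow group of $d$-dimensional cycles on
$X\times_YX$ is a ring under composition of correspondences, and this ring acts
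$\cO_Y$-linearly on each $R^i\pi_*\Omega_X^m$. The action is natural under
isomorphisms, and the graph of an automorphism of $X$ over $Y$ acts as that
automorphism.

Let $\mathcal A$ be this ring in our case, with complex coefficients. By
Lemma~\ref{l:small}, it has a basis consisting of the closures of the components
of $X\times_YX$ over $U$. Restriction therefore identifies $\mathcal A$ with the
ring of correspondences of the covering $\pi^{-1}(U)\to U$. The fiber of this
covering is the set of subsets of $n$ points, and its monodromy group is $S_n$.
Hence
$$\mathcal A\cong\operatorname{End}_{S_n}\bigl((\C^2)^{\otimes n}\bigr).$$
We let $g\in\GL(2)$ act as the element $g^{\otimes n}$ of $\mathcal A$.

Over $U$, the two matrices in the theorem agree with
$\sum_jz^j\cdot(\text{diagonal of }X_j)$ and with the graph of $\kappa$,
respectively. They therefore agree with these cycles in $\mathcal A$. Finally,
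the torus is connected, so it preserves each component of $X\times_YX$ and
commutes with the action of $\mathcal A$.
\end{proof}

\section{Self-complementary partitions}

Let $\lambda$ be a partition in an $A\times B$ rectangle, and write
$$K=K_\lambda,\qquad p=(1-q_1)(1-q_2),\qquad \nu=q_1^Aq_2^B,\qquad G=1-pK.$$
For a square of $\lambda$, let $\alpha$ and $\beta$ be the numbers of squares of
$\lambda$ beyond it in the first and second coordinate directions. Let
$Z_\lambda$ be the monomial subscheme whose coordinate ring has the basis
$x_1^ix_2^j$, $(i,j)\in\lambda$. If $x_i$ has weight $q_i$, the cotangent space
of the Hilbert scheme at $Z_\lambda$ has character \cite[Chapter 5]{Nakajima}
\begin{equation}\label{e:hooks}
H_\lambda=K^*+q_1q_2K-pKK^*
=\sum_{\text{squares}}\bigl(q_1^{\alpha+1}q_2^{-\beta}
+q_1^{-\alpha}q_2^{\beta+1}\bigr).
\end{equation}
Define
$$E_\lambda=H_\lambda-(q_1^A+q_2^B)K^*,$$
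a character of rank $0$ with no constant term. If $\lambda=\kappa(\lambda)$,
define also
$$E^-_\lambda=\Bigl(\frac{\Lambda^2G}{\nu p}\Bigr)^{*},\qquad
E_\lambda^+=E_\lambda-E_\lambda^-.$$
Written out, the first definition says that
\begin{equation}\label{e:minus}
\nu\,(E_\lambda^-)^*=\tfrac12\bigl(pK^2+(1+q_1)(1+q_2)K^{(2)}\bigr)-K,
\end{equation}
so $\rk E_\lambda^-=|\lambda|$.

\begin{theorem}\label{th:rect}
For partitions in an $A\times B$ rectangle and an indeterminate $y$,
\begin{equation}\label{e:rect}
\sum_\lambda(-1)^{|\lambda|}\prod_{w\in E_\lambda}\frac{1-yw}{1-w}
=\sum_{\lambda=\kappa(\lambda)}\ \prod_{w\in E_\lambda^+}\frac{1-yw}{1-w}
\prod_{w\in E_\lambda^-}\frac{1+yw}{1+w}.
\end{equation}
\end{theorem}

We take $n=AB$ and let $M$ be the subscheme $x_1^A=x_2^B=0$. The torus-fixed
points of $X$ over $M$ are the pairs $(Z_\lambda,M)$. For $\ell$ we use the
coefficient of $x_1^{A-1}x_2^{B-1}$, which shows that linkage sends $Z_\lambda$
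to $Z_{\kappa(\lambda)}$. By Lemma~\ref{l:smooth}, $E_\lambda$ is the cotangent
character of $X$ at $(Z_\lambda,M)$ minus that of $Y$ at $M$. We also need the
derivative of linkage at a fixed point.

\begin{lemma}\label{l:tangent}
If $\lambda=\kappa(\lambda)$, then $E_\lambda^-$ is the character of the
$(-1)$-eigenspace of $\kappa$ on the cotangent space of $X$ at $(Z_\lambda,M)$.
Moreover, $0\le E_\lambda^-\le H_\lambda$.
\end{lemma}

\begin{proof}
Let $Z=Z_\lambda$ and $J=I_Z/I_M$. Since $\pi\kappa=\pi$, the $(-1)$-eigenspace
in the tangent space lies in
$$\ker d\pi=\Hom(J,\cO_Z)\subset\Hom(I_Z,\cO_Z).$$
Thus the inequalities will follow from the first claim.

Since $J=J^\perp$, the form identifies $J$ with the dual of $\cO_Z$, with
weights multiplied by $\nu/q_1q_2$. Write $x_i$ and $x_i'$ for the variables in
the two factors of $\cO_Z\otimes_\C\cO_Z$. Then $\ker d\pi$ is the space of
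tensors killed by $x_1-x_1'$ and $x_2-x_2'$, with weights multiplied by
$q_1q_2/\nu$. To first order, the orthogonal complement of the graph of a map
$\phi:J\to J^*$ is the graph of minus the transpose of $\phi$. The
$(-1)$-eigenspace is therefore the subspace $S$ of symmetric tensors.

To find its character, we use the Koszul complex
$$\cO_Z\otimes\cO_Z\otimes\Lambda^\bullet(e_1,e_2),\qquad de_i=x_i-x_i'.$$
It has an involution that exchanges the two copies of $\cO_Z$ and negates each
$e_i$. The homology in degree $0$ is $\cO_Z$, and it is invariant. The invariant
homology in degree $2$ is $S\cdot e_1e_2$.

For degree $1$, let $\Delta=(x_1-x_1',x_2-x_2')$ and
$I=I_Z\otimes\cO+\cO\otimes I_Z$. The Koszul complex on $\cO\otimes\cO$ is exact
in positive degrees, so the homology in degree $1$ is the kernel of
$I/\Delta I\to(\cO\otimes\cO)/\Delta$. Every element of $I/\Delta I$ has the form
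$f(x)+g(x')$ with $f,g\in I_Z$, and it lies in the kernel only if $g=-f$. The
involution thus acts by $-1$, and there is no invariant homology in degree $1$.

The Euler characteristic of the invariant subcomplex now gives
$$K+q_1q_2\operatorname{ch}S=(1+q_1q_2)S^2K-(q_1+q_2)\Lambda^2K.$$
By \eqref{e:minus}, this says that
$(q_1q_2/\nu)\operatorname{ch}S=(E_\lambda^-)^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rect}]
Let $t$ be a generic element of the torus, and let $g$ be either $t$ or
$t\kappa$. Since $g^2=t^2$, the fixed points of $g$ on $X$ and on $Y$ are fixed
by the torus, and so they are isolated. For an equivariant coherent sheaf
$\mathcal F$ on $Y$, let $\tr(g,\mathcal F)$ be the alternating sum of the traces
of $g$ on the groups $\operatorname{Tor}^{\cO_Y}_\bullet(\mathcal F,\C_M)$, where
$\C_M$ is the residue field at the point $M$. The Lefschetz formula in
equivariant $K$-theory \cite{Thomason} says that for an equivariant vector bundle
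$\mathcal V$ on $X$,
$$\frac{\sum_i(-1)^i\tr(g,R^i\pi_*\mathcal V)}{\det(1-g\mid\Omega^1_{Y}|_M)}
=\sum_{gx=x,\ \pi(x)=M}\frac{\tr(g\mid\mathcal V|_x)}
{\det(1-g\mid\Omega^1_{X}|_x)}.$$
Apply it to $\mathcal V=\Omega_X^m$, multiply by $(-y)^m$, and sum over $m$. The
point $x$ then contributes $\det(1-yg)/\det(1-g)$, computed on its cotangent
space.

By Theorem~\ref{th:action}, the left side for $g=t\kappa$ equals the left side for
$g=t$ with $X_j$ counted with the sign $(-1)^j$. The two right sides are
therefore equal as well. We divide them by $\det(1-yt)/\det(1-t)$, computed on
$\Omega_Y^1|_M$. By Lemma~\ref{l:tangent}, the result is \eqref{e:rect}.
\end{proof}

The next lemma relates these characters to those of Section 1.

\begin{lemma}\label{l:char}
In the $A\times B\times1$ box, $\Theta_\lambda=E_\lambda-QE_\lambda^*$. If
$\lambda=\kappa(\lambda)$, then $\Theta^-_\lambda=E_\lambda^--Q(E_\lambda^-)^*$,
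and every coefficient of $E_\lambda^+-E_\lambda^-$ is at least $-1$.
\end{lemma}

\begin{proof}
The first equation follows from \eqref{e:hooks} and the expansion of $\Theta_T$.
Now suppose that $\lambda=\kappa(\lambda)$, which means that
\begin{equation}\label{e:sc}
K+\nu K^*/q_1q_2=F.
\end{equation}
Multiplying by $p$ gives $G+\nu G^*=q_1^A+q_2^B$, and hence
$C_\lambda=-q_3G-\nu G^*$. Therefore
\begin{align*}
S^2C_\lambda&=q_3^2\Lambda^2G+q_3\nu GG^*+\nu^2\Lambda^2G^*,\\
\nu=\Lambda^2(G+\nu G^*)&=\Lambda^2G+\nu GG^*+\nu^2\Lambda^2G^*.
\end{align*}
Since $\mu=q_3\nu$, we obtain
$$S^2C_\lambda-\mu=(1-q_3)(\nu^2\Lambda^2G^*-q_3\Lambda^2G).$$
Multiplying by $Q/\mu P$ gives the second equation.

Finally, eliminating $K^*$ by \eqref{e:sc} gives $\nu E_\lambda^*=F-2K+pK^2$. By
\eqref{e:minus},
$$\nu\,(E_\lambda^+-E_\lambda^-)^*=F-(1+q_1)(1+q_2)K^{(2)}.$$
The subtracted term is a sum of distinct monomials.
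\end{proof}

\section{Admissible partitions}

We describe a partition in an $A\times B$ rectangle by its parts
$B\ge\lambda_0\ge\cdots\ge\lambda_{A-1}\ge0$, so that $(i,j)\in\lambda$ when
$j<\lambda_i$. We put $\lambda_i=0$ for $i\ge A$. Given positive integers $r$ and
$k$, the partition is \emph{$(r,k)$-admissible} if
$$\lambda_i-\lambda_{i+r}\ge k\qquad\text{for }0\le i<A-r.$$
Complementation preserves this condition. For $k=2$ it is the difference
condition of the Rogers--Ramanujan--Gordon identities.

\begin{theorem}\label{th:adm}
Suppose that $r$ or $k$ is even. On the vector space spanned by the
$(r,k)$-admissible partitions in an $A\times B$ rectangle, complementation is
linearly conjugate to multiplication by $(-1)^{|\lambda|}$.
\end{theorem}

Two involutions of a complex vector space are conjugate if their traces agree.
When $A\le r$ every partition is admissible, and the equality of traces is the
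case $y=1$ of \eqref{e:rect}. We assume from now on that $A>r$ and that at least
one admissible partition exists. Let
$$v=q_1^{r+1}q_2^{1-k}.$$
The admissible partitions are exactly those that contribute to the pole of
\eqref{e:rect} at $y=1/v$:

\begin{lemma}\label{l:pole}
Let $r$ and $k$ be any positive integers.
\begin{enumerate}
\item[(a)] If $\lambda$ is admissible, then no power of $v$ occurs in
$H_\lambda$. Each power of $v$ has the same coefficient in $E_\lambda$ for all
admissible $\lambda$.
\item[(b)] The coefficient of $v$ in $E_\lambda$ is $-1$ if $\lambda$ is
admissible, and is nonnegative otherwise.
\item[(c)] If $\lambda=\kappa(\lambda)$, then (b) also holds for $E_\lambda^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $j\ge1$. By \eqref{e:hooks}, an occurrence of $v^{j}$ or $v^{-j}$ in
$H_\lambda$ requires a square with $\alpha\ge jr$ and $\beta<jk$. If such a square
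has first coordinate $i$, then $i+jr<A$ and
$\lambda_i-\lambda_{i+jr}\le\beta<jk$. This contradicts admissibility.

The monomial $v^j$ occurs in $(q_1^A+q_2^B)K^*$ precisely when
$(A-j(r+1),\,j(k-1))\in\lambda$, and then it occurs once. For admissible $\lambda$
this happens if and only if $j(r+1)\le A$, because then
$\lambda_{A-j(r+1)}\ge\lambda_{A-j}+jk$. The monomial $v^{-j}$ occurs only if
$(j(r+1),\,B-j(k-1))\in\lambda$. This is impossible, since
$\lambda_{j(r+1)}\le B-jk$ whenever $j(r+1)<A$.

(b) The admissible case is contained in the proof of (a). For any $\lambda$, the
coefficient of $v$ in $H_\lambda$ is the number of $i$ such that
\begin{equation}\label{e:bad}
\lambda_{i+r+1}\le\lambda_i-k<\lambda_{i+r}.
\end{equation}
If the coefficient in $E_\lambda$ is negative, then there is no such $i$, and
$\lambda_{A-r-1}\ge k$. Thus the first inequality in \eqref{e:bad} holds for
$i=A-r-1$. Whenever the first inequality holds for $i$, the second fails, so
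$\lambda_i-k\ge\lambda_{i+r}$. This in turn implies the first inequality for
$i-1$. By descending induction, $\lambda$ is admissible.

(c) Let $n_\pm$ be the coefficient of $v$ in $E_\lambda^\pm$. If $\lambda$ is
admissible, then $n_-=0$ by (a) and Lemma~\ref{l:tangent}, so $n_+=-1$. In
general, $n_-\ge0$ and $n_+\ge n_--1$ by Lemmas~\ref{l:tangent}
and~\ref{l:char}. If $n_+<0$, it follows that $n_-=0$. Then $\lambda$ is
admissible by (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:adm}]
By part (a) and Lemma~\ref{l:tangent}, the powers of $v$ contribute the same
factor to every admissible term on both sides of \eqref{e:rect}. This factor has
a simple pole at $y=1/v$. By (b) and (c), the other terms have no pole there. We
divide by the common factor and set $y=1/v$ to obtain
\begin{equation}\label{e:res}
\sum_{\lambda}(-1)^{|\lambda|}
\sideset{}{'}\prod_{w\in E_\lambda}\frac{1-w/v}{1-w}
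=\sum_{\lambda=\kappa(\lambda)}\
\sideset{}{'}\prod_{w\in E_\lambda^+}\frac{1-w/v}{1-w}
\prod_{w\in E_\lambda^-}\frac{1+w/v}{1+w}.
\end{equation}
Both sums run over admissible partitions, and a prime means that the powers of
$v$ are omitted. So far $r$ and $k$ are arbitrary.

If $r$ or $k$ is even, then $d=\gcd(r+1,k-1)$ is odd. The group of monomials in
$q_1,q_2$ modulo powers of $v$ is $\Z\times\Z/d$. It embeds in $\C^*$, and the
image does not contain $-1$. Such an embedding assigns values to $q_1$ and $q_2$
for which $v=1$ and no factor $1\pm w$ in \eqref{e:res} vanishes. Every fraction
then equals $1$, and \eqref{e:res} is the required equality of traces.
\end{proof}

The parity hypothesis cannot be dropped for any pair of odd numbers $r,k$. For
$A=r+1$ and $B=k$, the admissible partitions are $(k,\lambda',0)$ with $\lambda'$
in an $(r-1)\times k$ rectangle. The two traces are then nonzero and have
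opposite signs.

\section{Self-complementary plane partitions}

\begin{theorem}\label{th:main}
For every $a\times b\times c$ box, no power of $Q$ occurs in $\Theta_T$, nor in
$\Theta_T^\pm$ when $T=\kappa(T)$. In particular the weights are defined, and
$$\sum_T(-1)^{|T|}\,W(T)=\sum_{T=\kappa(T)}W_\kappa(T)$$
as rational functions of $q_1^{1/2},q_2^{1/2},q_3^{1/2}$. Every $W(T)$ and every
$W_\kappa(T)$ restricts to $1$ on the torus $Q^{1/2}=1$.
\end{theorem}

\begin{proof}
For $c=1$, all claims follow from Theorem~\ref{th:rect} with $y=1/Q$, by
Lemma~\ref{l:char} and equation \eqref{e:convert} with $u=Q$.

Let $c\ge2$. Choose $k\ge b$ with $k\equiv2\pmod{2(a+1)}$, and put
$$r=a,\qquad A=ac,\qquad B=b+k(c-1).$$
We lay the $c$ layers of a plane partition $T$ side by side along a staircase.
That is, with $h_{il}$ as in \eqref{e:corner}, we define $\lambda=\lambda(T)$ by
$$\lambda_{i+al}=h_{il}+k(c-1-l),\qquad 0\le i<a,\quad 0\le l<c.$$
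The inequalities $h_{il}\ge h_{i+1,l}$ say that $\lambda$ decreases within each
block of $a$ parts. It decreases between blocks because $k\ge b$. The
inequalities $h_{il}\ge h_{i,l+1}$ say that $\lambda$ is admissible. Hence
$T\mapsto\lambda(T)$ is a bijection from the plane partitions in the box to the
$(a,k)$-admissible partitions in the $A\times B$ rectangle. It commutes with
$\kappa$, and
$$|\lambda(T)|=|T|+ka\tbinom c2\equiv|T|\pmod 2.$$

Let $\sigma$ be the substitution $q_3^{1/2}\mapsto q_1^{a/2}q_2^{-k/2}$. Then
$\sigma(Q)=v$ and $\sigma(P)\ne0$. We regard $\lambda$ as a plane partition in the
$A\times B\times1$ box, and we write $\mu'=q_1^Aq_2^Bq_3$. Comparing
\eqref{e:corner} for the two boxes term by term gives
$$\sigma(C_\lambda)=q_2^{k(c-1)}\sigma(C_T),\qquad
\sigma(\mu')=q_2^{2k(c-1)}\sigma(\mu).$$
The powers of $q_2$ cancel in \eqref{e:theta}, so
$$\sigma(\Theta_T)=\sigma(\Theta_{\lambda(T)}-\Theta_{\lambda(\emptyset)}),\qquad
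\sigma(\Theta_T^-)=\sigma(\Theta^-_{\lambda(T)}).$$
Let $D_T=E_{\lambda(T)}-E_{\lambda(\emptyset)}$. For self-complementary $T$, let
$D_T^-=E^-_{\lambda(T)}$ and $D_T^+=D_T-D_T^-$. By Lemma~\ref{l:char},
\begin{equation}\label{e:spec}
\sigma(\Theta_T)=D_T-vD_T^*,\qquad
\sigma(\Theta_T^\pm)=D_T^\pm-v(D_T^\pm)^*.
\end{equation}

By Lemmas~\ref{l:pole}(a) and~\ref{l:tangent}, no power of $v$ occurs in $D_T$ or
$D_T^\pm$, and so none occurs in \eqref{e:spec}. This includes $v^0=1$. The
characters $\Theta_T$ and $\Theta_T^\pm$ do not depend on $k$, and for large $k$
the substitution $\sigma$ is injective on the finitely many monomials that occur
in them. It follows that none of these monomials is a power of $Q$, and that none
is sent to $1$ by $\sigma$. Thus the weights are defined, and so are their images
under $\sigma$ for large $k$.

We have $\rk D_T=0$ and $\rk D_T^-=|\lambda(T)|\equiv|T|\pmod2$. Equation
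\eqref{e:convert} with $u=v$ therefore gives
\begin{equation}\label{e:weights}
\begin{aligned}
\sigma W(T)&=\prod_{w\in D_T}\frac{1-w/v}{1-w},\\
\sigma W_\kappa(T)&=\prod_{w\in D_T^+}\frac{1-w/v}{1-w}
\prod_{w\in D_T^-}\frac{1+w/v}{1+w}.
\end{aligned}
\end{equation}
These are the products in \eqref{e:res}, each divided by the product for
$\lambda(\emptyset)$ on the left side. Hence the identity of the theorem holds
after the substitution $\sigma$, for infinitely many $k$. A rational function that
vanishes on infinitely many distinct hypersurfaces is zero, so the identity holds
as stated.

For the last claim, restrict \eqref{e:weights} to the curve
$q_1^{1/2}=z^{k-1}$, $q_2^{1/2}=z^{a+1}$, on which $v^{1/2}=1$. Since
$\gcd(a+1,k-1)=1$, the only monomials in $q_1,q_2$ that are constant on this curve
are the powers of $v$. Every fraction in \eqref{e:weights} therefore restricts to
$1$. As $k$ varies, we obtain infinitely many distinct curves in the
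two-dimensional torus $Q^{1/2}=1$. Their union is Zariski dense, so
$W(T)=W_\kappa(T)=1$ on that torus.
\end{proof}

The Kuperberg--Stembridge theorem is thus a special case of
Theorem~\ref{th:main}. By the bijection in the proof, it is also a special case
of Theorem~\ref{th:adm}.

\section{Other symmetry classes}

Theorem~\ref{th:main} holds for every box and for independent $q_1,q_2,q_3$, but
it concerns complementation alone. We have no deformation of the $q=-1$
phenomena that involve transposition or rotation. There is an obstacle to the
obvious attempt. A symmetry that permutes the axes also permutes the $q_i$, and
the vertex weights are singular where two of these variables coincide. For
instance, a plane partition with two cubes in the $2\times2\times1$ box has a
weight with a pole along $q_1=q_2$.

The group action in our proof also belongs to two dimensions, and we reached the
third only through residues. We expect that Theorem~\ref{th:action} has an
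analogue for complete intersections in $\C^3$, with differential forms replaced by
the vanishing cycles of Donaldson--Thomas theory. Such an action would commute
with all permutations of the axes. We have not constructed it.

\end{document}
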